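\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HY}{\operatorname{HY}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\IC}{\langle X^1,X^2\rangle_1}
\newtheorem{theo}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\begin{document}
\title{Rate-Optimal Covariance Estimation under\\ Microstructure Noise of Unknown Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the minimax rate for the integrated covariance of two asynchronously observed It\^o processes depends on the law of the microstructure noise. Let $H(h)$ be the squared Hellinger distance between a noise density and its shift by $h$, and let $\delta$ solve $N\delta^2H(\delta)=1$. Under a mild growth condition on $H$, the minimax error is of the order of the larger of the two assets' values of $\delta$. Every exponent strictly between $1/4$ and $1/2$ occurs, besides the classical $1/4$. One estimator, which knows nothing about the noise, attains all these rates without logarithmic loss. The lower bound holds for each fixed pair of noise laws, even if they are known. A slightly modified estimator yields feasible confidence intervals.

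\medskip\noindent\textbf{MSC classes:} 62G20, 62M09, 62C20
\end{abstract}

\section{Introduction}\label{sec:1}

The covariance of two asset prices over a trading day has to be recovered from quotes that arrive at different times and deviate from the efficient prices. Hayashi and Yoshida (2005) dealt with the first difficulty. Bibinger (2008) treated both at once. From $N$ synchronized observations his multi-scale estimator achieves an error of order $N^{-1/4}$, and he proved that no estimator does better if the noise is Gaussian. The corresponding bound for one asset goes back to Gloter and Jacod (2001). For Gaussian noise the optimal constant is by now known as well (Bibinger et al., 2014; Holtz, 2018).

For other noise laws the order $N^{-1/4}$ can be far from optimal. Bibinger, Jirak and Rei{\ss} (2016) modelled ask quotes by nonnegative errors whose density jumps at zero, and found the minimax rate $N^{-1/3}$ for the volatility of one asset. Their estimator uses local minima and inverts a moment function that depends on the noise law. Bibinger, Gr\"uber and Jirak (2026) fitted Gamma noise to order book data. They report that the shape parameter $\alpha$ varies between stocks and is mostly below one. They arrive at the rate $N^{-1/(2+\alpha)}$ by a balancing argument, and leave its justification and adaptive inference to future work. So the rate depends on the noise law, and this law is unknown. Which feature of the law determines the rate, and can that rate be reached from the data alone?

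We answer both questions. For a density $f$ put
\[
H_f(h)=\int\Big(\sqrt{f(y-h)}-\sqrt{f(y)}\Big)^2dy .
\]
In a time window of length $\delta^2$ the efficient price moves by about $\delta$, and about $N\delta^2$ observations arrive. They can detect this move if $N\delta^2H_f(\delta)\ge1$. We prove that the smallest such $\delta$, taken for the less favourable asset, is the minimax rate. The noise need not be centred, symmetric, unimodal or one-sided. Its density may have jumps, cusps and poles at unknown places. Our estimator adapts to all of this at the cost of a constant factor. By contrast, in the ordinary location model the Hellinger benchmark cannot be attained adaptively even over symmetric unimodal densities (Compton and Valiant, 2025).

The proof has four parts. First, the Hayashi--Yoshida formula may be applied to nonlinear local estimates of the price, because their unknown biases cancel. For local averages this is the approach of Christensen, Kinnebrock and Podolskij (2010), related to the correction of Zhou (1996); Mykland and Zhang (2016) proposed local M-estimators for robustness. Second, we estimate the local price by a Pitman estimator with a smoothed density. Hellinger rates for location go back to Le Cam (1973) and Ibragimov and Has'minskii (1981), and smoothed likelihoods were used by Stone (1975) and Gupta et al.\ (2022). Third, we learn the noise density jointly with the price path on a short initial period. Here we use a variant of the $\rho$-estimation of Baraud, Birg\'e and Sart (2017), with code lengths as in Barron and Cover (1991). Adaptation is free because resolving the density at scale $\delta$ takes roughly $\delta^{-1}$ parameters, while there are $\delta^{-2}$ windows. Fourth, for the lower bound we change the correlation one level at a time in the L\'evy--Ciesielski expansion, which avoids computing the likelihood.

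\section{Model and Main Results}\label{sec:2}

Fix $K\ge2$ and $a>0$. The time horizon is $[0,1]$, and the sampling frequency $N$ is a power of two. We write $d(p,q)=\|\sqrt p-\sqrt q\|_{L^2}$ for the Hellinger distance.

\begin{ass}\label{eff}
The efficient log-prices $X=(X^1,X^2)$ satisfy $dX_t=b_t\,dt+\sigma_t\,dW_t$, where $W$ is a two-dimensional $(\F_t)$-Brownian motion and $b,\sigma$ are progressively measurable. The norms of $X_0$, $b_t$ and $\sigma_t$ are at most $K$, and
\[
\E\big[|\sigma_t-\sigma_s|^2\,\big|\,\F_s\big]\le K(t-s),\qquad s\le t .
\]
\end{ass}

Leverage and volatility jumps are allowed. With $\Sigma=\sigma\sigma^\top$, the target is $\IC=\int_0^1\Sigma^{12}_t\,dt$.

\begin{ass}\label{noise}
For $p=1,2$ we observe times $t_i^p$ and values $Y_i^p=X^p_{t_i^p}+\epsilon_i^p$. The errors are independent of each other, of $\F_1$ and of the times. Those of asset $p$ have a density $f_p$ with $\int y^4f_p(y)\,dy\le K$ and
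\begin{equation}\label{growth}
H_{f_p}(h)\le K(h/h')^aH_{f_p}(h'),\qquad 0<h\le h'\le1 .
\end{equation}
\end{ass}

Condition \eqref{growth} holds for some $K$ and $a$ whenever $H_{f_p}$ is comparable near zero to a regularly varying function of positive index. Section \ref{sec:7} gives examples.

To synchronize the data, divide $(0,1]$ into the cells $((i-1)/N,i/N]$ and retain the first observation of each asset in each cell. The \emph{pattern} of a cell records, for each asset, the relative position of this observation or its absence.

\begin{ass}\label{grid}
The observation times are independent of $\F_1$, and each asset has at most $KN$ observations in expectation. One of the following holds.
\begin{itemize}
\item[(a)] The patterns are independent. Each asset is present in each cell with probability at least $1/K$. The laws of the patterns of cells $i$ and $j$ have Hellinger distance at most $K|i-j|/N$.
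\item[(b)] The times are deterministic and both assets are present in every cell. At least one of $f_1,f_2$ has total variation at most $K$.
\end{itemize}
\end{ass}

Case (a) contains independent Poisson sampling with intensities equal to $N$ times positive Lipschitz functions, and also shifted equidistant grids. Case (b) contains the irregular designs with gaps $\mathcal O(1/N)$ considered by Bibinger (2008).

Define the \emph{resolution} of asset $p$, and that of the pair, by
\begin{equation}\label{res}
\delta_p=\min\{h>0:\ Nh^2H_{f_p}(h)\ge1\},\qquad \delta_*=\max(\delta_1,\delta_2).
\end{equation}
Throughout, $c,C$ are positive constants that depend only on $K$ and $a$ and may change from line to line. The symbols $\lesssim$, $\asymp$ and $\mathcal O$ refer to such constants, and $N\ge N_0(K,a)$.

Section \ref{sec:3} reduces the problem to local estimation of the price. Section \ref{sec:4} solves this problem when an approximation of the noise density is given. Section \ref{sec:5} obtains the approximation and the window length from the data. Together they prove our first result.

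\begin{theo}\label{upper}
There is an estimator $\widehat C_N$, depending only on $N$ and the data, such that under Assumptions \ref{eff}--\ref{grid}
\[
\Big(\E\big[(\widehat C_N-\IC)^2\big]\Big)^{1/2}\le C\delta_* .
\]
\end{theo}

Section \ref{sec:6} shows that the bound cannot be improved for any pair of noise laws.

\begin{theo}\label{lower}
Fix noise densities and a sampling scheme satisfying Assumptions \ref{noise} and \ref{grid}. Let $\P_\rho$ be the law of the data when $X^1,X^2$ are standard Brownian motions with correlation $\rho$. There is $\rho_N\ge c\delta_*$ such that every estimator $\hat\rho$, which may depend on $f_1$ and $f_2$, satisfies
\[
\max_{\rho\in\{0,\rho_N\}}\P_\rho\big(|\hat\rho-\rho|\ge\rho_N/2\big)\ge1/4 .
\]
\end{theo}

Section \ref{sec:7} treats integrated variances, noise with atoms and confidence intervals.

\section{Handling asynchronicity: a Hayashi--Yoshida estimator built from local price estimates}\label{sec:3}

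We begin with the properties of the noise that the upper bound uses. When only one asset is involved we drop the index $p$, and write $H=H_f$ and $m=N\delta^2$.

\begin{lem}\label{modulus}
Under Assumption \ref{noise} we have $mH(\delta)=1$ and $m\ge cN^{a/(2+a)}$. Moreover,
\begin{gather}
c(\log N)^{10}\le m\le C\sqrt N,\label{msize}\\
mH(\delta u)\le C(1+u^2)\quad(u\in\R),\qquad mH(\delta u)\ge c\min(|u|^a,m)\quad(|u|\ge1).\label{local}
\end{gather}
In case (b) of Assumption \ref{grid} we have $\delta_*\ge cN^{-1/3}$.
\end{lem}

\begin{proof}
The function $H$ is even, continuous and at most $2$, and $\sqrt H$ is subadditive. The Cauchy--Schwarz inequality gives $|h|=|\int y(f(y-h)-f(y))\,dy|\le C(1+|h|)\sqrt{H(h)}$. Hence
\begin{equation}\label{momentbound}
H(h)\ge c\min(h^2,1).
\end{equation}
So $\delta$ exists, $\delta\le1$, $mH(\delta)=1$ and $m\le C\sqrt N$. By \eqref{growth}, $1/m\le2K(m/N)^{a/2}$, which gives the lower bounds on $m$. Also by \eqref{growth}, $mH\le K$ on $[0,\delta]$, and subadditivity gives the first part of \eqref{local}. The second part follows from \eqref{growth} for $\delta|u|\le1$, and from \eqref{momentbound} otherwise. If $f$ has total variation at most $K$, then $H(h)\le\int|f(y-h)-f(y)|\,dy\le K|h|$, so $KN\delta^3\ge1$.
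\end{proof}

Up to the end of Section \ref{sec:5}, the densities enter only through their fourth moments, \eqref{msize}, \eqref{local} and the last assertion of the lemma.

Call an event \emph{negligible} if its probability is $\mathcal O(N^{-2})$. Replace each error of modulus above $N$ by an independent draw from its law conditioned on $[-N,N]$. This changes the retained data only on a negligible event. The density moves by at most $2KN^{-4}$ in squared Hellinger distance, so \eqref{local} persists. In the upper bound we may therefore assume that $|\epsilon_i^p|\le N$.

For $v\in\R^n$ let $|v|_n^2=n^{-1}\sum_iv_i^2$. A \emph{location estimator} is a family of measurable maps $T:\R^n\to\R$, $n\ge1$, with $T(y_1+\theta,\dots,y_n+\theta)=T(y)+\theta$.

\begin{defi}\label{accurate}
A location estimator is $r$-accurate for a noise law if there is a number $\mu$ such that
\[
\|T(x+\epsilon)-\mu\|_2\le CR^Cr,\qquad |\E T(x+\epsilon)-\E T(x'+\epsilon)|\le CR^C|x-x'|_n
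\]
for all $n\in[Nr^2/(2K),Nr^2]$, $R\in[1,\log N]$ and $x,x'\in[-Rr,Rr]^n$. Here $\epsilon$ is a vector of $n$ independent errors.
\end{defi}

Let $r_1^2,r_2^2$ and $\Delta$ be powers of two, put $r=\max(r_1,r_2)$, and suppose that
\[
c(\log N)^{10}\le Nr_p^2\le C\sqrt N,\qquad r^2\le\Delta\le r^2\log N .
\]
Set $s_k=k\Delta$. Let $Z_k^p$ be a location estimator $T^p$ applied to the retained observations of asset $p$ in the window $(s_k,s_k+r_p^2]$, and let $Z_k^p=0$ if there are none. Define
\begin{equation}\label{hy}
\HY[u,v]=\sum_{k:\ u\le s_{k-1},\ s_{k+3}\le v}\big(Z^1_{k+1}-Z^1_k\big)\big(Z^2_{k+2}-Z^2_{k-1}\big).
\end{equation}
Thus each increment of $Z^1$ is multiplied by the three increments of $Z^2$ that share a block $(s_j,s_{j+1}]$ with it. Let $\HY^0[u,v]$ be the same sum with $X^p_{s_k}$ in place of $Z_k^p$. For $t$ a multiple of $1/N$, let $\G_t$ be generated by $\F_t$ and by the patterns and retained errors up to time $t$.

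\begin{prop}\label{reduction}
Let $0\le u\le v\le1$, with $u$ a multiple of $\Delta$. Suppose that $T^p$ is $r_p$-accurate for asset $p$ and is chosen in a $\G_u$-measurable way. Then
\begin{equation}\label{discr}
\Big\|\HY^0[u,v]-\int_u^v\Sigma_t^{12}\,dt\Big\|_2\lesssim\sqrt{(v-u)\Delta}+\Delta .
\end{equation}
Outside a negligible event, $\HY[u,v]-\HY^0[u,v]$ equals a random variable $\mathcal R$ with
\begin{equation}\label{noiseerr}
\|\mathcal R\|_2\lesssim r\sqrt{v-u}+\frac{v-u}{N\Delta}.
\end{equation}
The last term is absent in case (a).
\end{prop}

\begin{proof}
We argue conditionally on $\G_u$. If the sum \eqref{hy} is empty, then $v-u<4\Delta$ and the claims are immediate. Otherwise $v-u\ge\Delta$.

\emph{Decomposition.} Let $x$ be the vector of the values $X^p_t-X^p_{s_k}$ at the retained times in window $k$, each clipped at $\pm r_p\log N$. Put $U_k^p=T^p(x+\epsilon)-\mu_p$ if the window has at least $Nr_p^2/(2K)$ retained observations, and $U_k^p=0$ otherwise. By the exponential inequalities for Bernoulli sums and for continuous martingales, outside a negligible event
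\[
Z_k^p=X^p_{s_k}+\mu_p+U_k^p\qquad\text{for all }k,p .
\]
Write $D_k=X_{s_{k+1}}-X_{s_k}$ and $D_k^+=D^2_{k-1}+D^2_k+D^2_{k+1}$, where superscripts denote the asset. Take $\mathcal R=\sum_k\eta_k$ with
\begin{equation}\label{eta}
\eta_k=(U^1_{k+1}-U^1_k)D_k^++D_k^1(U^2_{k+2}-U^2_{k-1})+(U^1_{k+1}-U^1_k)(U^2_{k+2}-U^2_{k-1}).
\end{equation}

\emph{Fluctuations.} Let $\E_k$ denote conditional expectation given $\G_{s_{k-1}}$. The oscillation of $X$ on an interval, divided by the square root of its length, has bounded conditional moments of every order. This controls the factors $R^C$ of Definition \ref{accurate}, here and below. The errors of the two assets are independent, so $\|\eta_k\|_2\lesssim r\sqrt\Delta$. The variables $\eta_k-\E_k\eta_k$ are orthogonal at lags of four or more. Their sum therefore has $L^2$-norm $\lesssim r\sqrt{v-u}$.

\emph{Freezing the volatility.} Fix $k$. Let a bar indicate that $X$ is replaced on $[s_{k-1},s_{k+3}]$ by $\bar X=\sigma_{s_{k-1}}W$. By Assumption \ref{eff}, an increment of $X-\bar X$ over a subinterval of length $l$ has conditional $L^2$-norm $\lesssim\sqrt{l\Delta}$. In this norm $D_j-\bar D_j$ is thus $\mathcal O(\Delta)$, and $|x-\bar x|_n$ is $\mathcal O(r\sqrt\Delta)$ for each window. In \eqref{eta} we first integrate out the errors, which replaces each $U$ by its mean over the errors. The two bounds of Definition \ref{accurate} and the Cauchy--Schwarz inequality then give
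\[
|\E_k\eta_k-\E_k\bar\eta_k|\lesssim r\Delta .
\]
These differences add up to $\mathcal O(r(v-u))$.

\emph{Cancellation of the bias.} For a constant matrix $\sigma$ with $|\sigma|\le K$, let $\beta_j^p(\sigma)$ and $\gamma_j(\sigma)$ be the expectations of $U_j^p$ and $U_j^1D_j^2$ when $X=\sigma W$. After freezing, different blocks are conditionally independent and the $\bar D_j$ are centred. Hence
\begin{equation}\label{frozen}
\E_k\bar\eta_k=\big[\gamma_{k+1}-\gamma_k+(\beta^1_{k+1}-\beta^1_k)(\beta^2_{k+2}-\beta^2_{k-1})\big](\sigma_{s_{k-1}}).
\end{equation}
By Definition \ref{accurate}, the supremum and the Lipschitz constant of $\gamma_j$ are $\mathcal O(r\sqrt\Delta)$. The sum of the $\gamma$-terms consists of two boundary terms and the terms $\gamma_{k+1}(\sigma_{s_{k-1}})-\gamma_{k+1}(\sigma_{s_k})$. Its $L^2$-norm is therefore $\lesssim r\sqrt\Delta+r(v-u)$.

In case (a), the patterns of two consecutive windows have laws at Hellinger distance $\lesssim\sqrt{Nr^2}\,\Delta$. The mean of $U_j^p$ given the pattern is a function of the pattern that does not depend on $j$ and is $\mathcal O(r)$. So $|\beta^p_{j+1}-\beta_j^p|\lesssim\sqrt Nr^2\Delta\lesssim\Delta$. The products in \eqref{frozen} then add up to $\mathcal O((v-u)\Delta)$, and $\Delta\lesssim r$.

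In case (b), move every observation time to the left end of its cell. This changes $x$ by a vector whose norm $|\cdot|_n$ is $\mathcal O(N^{-1/2})$ in $L^2$. Hence it changes $\beta_j^p$ by $\mathcal O(N^{-1/2})$, and the new value does not depend on $j$. The products add up to $\mathcal O((v-u)/(N\Delta))$. This proves \eqref{noiseerr}.

Finally, $\|D_k^1D_k^+\|_2\lesssim\Delta$, and freezing gives $\E_k[D_k^1D_k^+]=\Delta\Sigma^{12}_{s_{k-1}}+\mathcal O(\Delta^{3/2})$. The same orthogonality argument, together with Assumption \ref{eff} for the Riemann sum, proves \eqref{discr}.
\end{proof}

For a first application, let $r_1^2=r_2^2=\Delta$ be the power of two in $[N^{-1/2},2N^{-1/2})$. The sample mean is accurate at this scale. Call the resulting statistic $\HY^{\rm mean}$. Outside a negligible event, its error on $[0,v]$ has $L^2$-norm
\begin{equation}\label{crude}
\lesssim\sqrt v\,N^{-1/4}+N^{-1/2}.
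\end{equation}
For $v=1$ this is the classical rate. We shall use it for small $v$.

\section{Handling the noise: a smoothed Pitman estimator}\label{sec:4}

We need a location estimator that is accurate at the scale $\delta$. It has to tolerate the movement of the price within a window, and also an error in the density. The following inequalities will be used here and in the next two sections.

\begin{lem}\label{tools}
Let $p,q$ be densities, $d=d(p,q)$, $|\phi|\le B$ and $V=\int\phi^2q$.
\begin{itemize}
\item[(i)] $\int\phi^2p\le2V+2B^2d^2$ and $|\int\phi\,(p-q)|\le2d\sqrt V+Bd^2$.
\item[(ii)] If $\int\phi\,q=-\kappa$ and $V\le3B\kappa$, then $\int e^{\phi/(24B)}p\le\exp\big(-\kappa/(96B)+d^2\big)$.
\item[(iii)] Let $\xi,\xi'$ be i.i.d., let $(p_\xi)$ be a family of densities, and let $w(\xi)$ be square integrable and centred. Then
\[
\int\frac{(\E[w(\xi)p_\xi])^2}{\E[p_\xi]}\le4\,\E\big[w(\xi)^2d^2(p_\xi,p_{\xi'})\big].
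\]
\end{itemize}
\end{lem}

\begin{proof}
(i) With $z=\sqrt p-\sqrt q$ we have $p\le2q+2z^2$ and $p-q=2z\sqrt q+z^2$.

(ii) Part (i) gives $\int\phi\,p\le-\kappa/2+7Bd^2$ and $\int\phi^2p\le6B\kappa+2B^2d^2$. Now use $e^x\le1+x+x^2$ for $|x|\le1$.

(iii) We have $\E[w(\xi)p_\xi]=\E[w(\xi)(\sqrt{p_\xi}-\sqrt{p_{\xi'}})(\sqrt{p_\xi}+\sqrt{p_{\xi'}})]$. Apply the Cauchy--Schwarz inequality, use $\E(\sqrt{p_\xi}+\sqrt{p_{\xi'}})^2\le4\E p_\xi$, and integrate.
\end{proof}

Let $\nu(z)=(2/\pi)(1+z^2)^{-2}$ and $\nu_r=r^{-1}\nu(\cdot/r)$. This density has a finite second moment, and
\begin{equation}\label{kernel}
|\nu'/\nu|\le2,\qquad|\log\nu(z-\theta)-\log\nu(z)|\le4\log(1+|\theta|).
\end{equation}
Both inequalities are inherited by $g*\nu$ for any density $g$. For compactly supported $g$ define the location estimator
\[
T_{g,r}(y)=\frac{\int\theta\prod_i(g*\nu_r)(y_i-\theta)\,d\theta}{\int\prod_i(g*\nu_r)(y_i-\theta)\,d\theta}.
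\]
The noise density is identifiable only up to a shift. We therefore measure the quality of $g$ by
\[
\err(g)=\inf_{\mu\in\R}d^2\big(f,g(\cdot-\mu)\big).
\]
The triangle inequality gives
\begin{equation}\label{stable}
\big|\sqrt{H_g(h)}-\sqrt{H_f(h)}\big|\le2\sqrt{\err(g)}\qquad\text{for all }h .
\end{equation}

\begin{prop}\label{pitman}
If $r\asymp\delta$, if $g$ vanishes outside $[-N,N]$ and if $\err(g)\le C/m$, then $T_{g,r}$ is $r$-accurate.
\end{prop}

\begin{proof}
Choose $\mu$ with $d^2(f,g(\cdot-\mu))\lesssim1/m$. The supports overlap, so $|\mu|\le2N$. Replacing $g$ by $g(\cdot-\mu)$ subtracts $\mu$ from the estimator. We do so, and we measure all prices in units of $r\ge N^{-1/2}$.

Fix $n$, $R$ and $x\in[-R,R]^n$ as in Definition \ref{accurate}, so that $n\asymp m$. Put $y=x+\epsilon$, $q=g*\nu$ and $\ell=\log q$. The support of $g$ and all $y_i$ lie in $[-3N^{3/2},3N^{3/2}]$. Convexity of $d^2$, \eqref{local} and the second moment of $\nu$ give the first of the following bounds. The second then follows from \eqref{local} and \eqref{stable}:
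\begin{equation}\label{close}
n\,d^2(f(\cdot-u),q)\lesssim1+u^2,\qquad nH_q(\theta)\ge c\min(|\theta|^a,m)\quad\text{for }|\theta|\ge C .
\end{equation}
Define
\[
\Lambda(\theta)=\sum_i\big(\ell(y_i-\theta)-\ell(y_i)\big),\qquad S_v(\theta)=\sum_iv_i\ell'(y_i-\theta),\qquad \varpi=e^\Lambda\Big/\!\int e^\Lambda .
\]
Then $T=\int\theta\,\varpi(\theta)\,d\theta$.

\emph{Step 1: the scores.} Apply Lemma \ref{tools}(iii) with $\xi\sim\nu$, $w=\nu'/\nu$ and $p_\xi=g(\cdot-\xi)$. It yields $\int(\ell')^2q\le16\,\E H_g(\xi-\xi')\lesssim1/n$. Since $|\ell'|\le2$, Lemma \ref{tools}(i) and \eqref{close} give
\[
\E\big[\ell'(y_i-\theta)^2\big]+\big|\E\,\ell'(y_i-\theta)\big|\lesssim(R^2+\theta^2)/n .
\]
By independence, and by Rosenthal's inequality for bounded summands,
\begin{equation}\label{score}
\|S_v(\theta)\|_2\lesssim(R^2+\theta^2)|v|_n,\qquad\|\Lambda'(\theta)\|_{16}\lesssim R^2+\theta^2 .
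\end{equation}

\emph{Step 2: decay of the likelihood.} We claim that
\begin{equation}\label{decay}
\big\|\min(1,e^{\Lambda(\theta)})\big\|_8\lesssim R^C(1+|\theta|)^{-10}.
\end{equation}
Let $C_1$ be a large constant. For $|\theta|\le(C_1R)^{4/a}$ the claim is trivial.

Suppose that $(C_1R)^{4/a}<|\theta|\le N^4$. The function $\phi=\ell(\cdot-\theta)-\ell$ is bounded by $B=4\log(1+|\theta|)\ge1$. The number $\kappa=-\int\phi\,q=\int(e^\phi-1-\phi)q$ is a Kullback--Leibler divergence, so $\kappa\ge H_q(\theta)$. The inequality $e^z-1-z\ge z^2/(2+|z|)$ gives $\int\phi^2q\le3B\kappa$. By Lemma \ref{tools}(ii), \eqref{close} and \eqref{msize},
\[
\E\min(1,e^{8\Lambda(\theta)})\le\E\,e^{\Lambda(\theta)/(24B)}\le\exp\Big(CR^2-c\min\big(|\theta|^{a/2},(\log N)^9\big)\Big).
\]
Here $R^2\le|\theta|^{a/2}/C_1^2$ and $R^2\le(\log N)^2$. The term $CR^2$ is thus absorbed, and the right side is $\mathcal O(|\theta|^{-80})$.

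For $|\theta|>N^4$ we have
\[
\frac{q(y_i-\theta)}{q(y_i)}\le\sup_{|z|\le6N^{3/2}}\frac{\nu(z-\theta)}{\nu(z)}\le\frac{CN^6}{\theta^4}\le\frac1{|\theta|}.
\]
So $e^{\Lambda(\theta)}\le|\theta|^{-n}$, and \eqref{decay} is proved.

\emph{Step 3: the posterior.} Let $A_\theta=\int_\theta^{\theta+1}(\Lambda')^2$. For $0\le t\le1/(1+A_\theta)$ we have $|\Lambda(\theta+t)-\Lambda(\theta)|\le\sqrt{tA_\theta}\le1$. Since $\varpi$ integrates to one, it follows that $\varpi(\theta)\le e(1+A_\theta)$. We also have $\varpi(\theta)=\varpi(0)e^{\Lambda(\theta)}$. Hence
\[
\varpi(\theta)\le e(1+A_0+A_\theta)\min(1,e^{\Lambda(\theta)}).
\]
By \eqref{score}, $\|A_\theta\|_8\lesssim(R^2+\theta^2)^2$. With \eqref{decay} we obtain $\|\varpi(\theta)\|_4\lesssim R^C(1+|\theta|)^{-6}$, and therefore $\|T\|_4\lesssim R^C$. This implies the first bound of Definition \ref{accurate}.

The derivative of $T$ in direction $v$ is $\partial_vT=\int(\theta-T)S_v(\theta)\varpi(\theta)\,d\theta$. Differentiation under the integral is allowed because $\ell'$ is bounded. H\"older's inequality gives
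\[
\E|\partial_vT|\le\int\big(|\theta|+\|T\|_4\big)\|S_v(\theta)\|_2\|\varpi(\theta)\|_4\,d\theta\lesssim R^C|v|_n .
\]
Integrating along the segment from $x$ to $x'$ gives the second bound.
\end{proof}

\section{Making the estimator adaptive: learning the noise law and the resolution}\label{sec:5}

We treat one asset at a time. Let $J=\lceil\sqrt N/\log N\rceil$. A \emph{trial scale} is a number $r>0$ such that $r^2$ is a power of two in $[1/N,1/J]$. For each trial scale we estimate $f$ from the retained observations $Y_i$ in $(0,\tau]$, where $\tau=Jr^2$.

A \emph{candidate} $Q$ consists of the following objects:
\begin{itemize}
\item a power of two $h\in[N^{-1/2},1]$ and an integer $M$ with $1\le M\le N/h$;
\item a density $g$ such that $\sqrt g$ is proportional to a function with values in $\{0,1,\dots,N^3\}$ that is constant on each interval $[jh,(j+1)h)$ and zero outside $[-Mh,Mh)$;
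\item a level $\theta_k\in h\mathbb Z$ for each time interval $I_k=((k-1)h^2,kh^2]$ that meets $(0,\tau]$.
\end{itemize}
The candidate assigns the density $q_i=g(\cdot-\theta_k)$ to an observation $Y_i$ made in $I_k$. With $\theta_0=0$, its weight is
\[
L(Q)=10M\log N+\sum_k\big(1+|\theta_k-\theta_{k-1}|/h\big).
\]
There are at most $N$ values of $h$, and at most $N^{7M}$ densities for given $h$ and $M$. Also $\sum_{j\in\mathbb Z}e^{-1-|j|}<1$. Hence $\sum_Qe^{-L(Q)}\le1$.

With $0/0=0$, compare two candidates by the antisymmetric statistic
\[
\Psi(Q,Q')=\frac1{24}\sum_i\frac{q_i'-q_i}{q_i'+q_i}(Y_i)+L(Q)-L(Q').
\]
Let $\widehat Q$ be the first candidate, in a fixed enumeration, that minimizes $\sup_{Q'}\Psi(Q,Q')$ to within $1$. Let $\hat g_r$ be its density.

\begin{lem}\label{pilot}
Outside a negligible event, all trial scales satisfy
\[
\err(\hat g_r)\le\frac Cm+\frac{C}{Nr^2\sqrt{\log N}} .
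\]
\end{lem}

\begin{proof}
Fix $r$ and condition on $X$ and the times. The $Y_i$ are then independent, and their densities $P=(p_i)$ are shifts of $f$. Write $\mathbf d(Q,Q')=\sum_id^2(q_i,q_i')$.

\emph{An oracle inequality.} For densities $q,q'$ put $\phi=(q'-q)/(q'+q)$ and $\kappa=\frac12\int(q'-q)^2/(q'+q)$. Then $|\phi|\le1$, $\int\phi\,q=-\kappa$, $\int\phi^2q\le2\kappa$ and $2\kappa\ge d^2(q,q')$. For a fixed candidate $Q^*$, Lemma \ref{tools}(ii) therefore gives
\[
\E\sum_{Q'}\exp\big(\Psi(Q^*,Q')+\mathbf d(Q^*,Q')/192\big)\le\exp\big(\mathbf d(P,Q^*)+L(Q^*)\big).
\]
Let $A=\mathbf d(P,Q^*)+L(Q^*)+N^{1/4}$. By Markov's inequality, with probability at least $1-e^{-N^{1/4}}$ we have $\Psi(Q^*,Q')\le A-\mathbf d(Q^*,Q')/192$ for all $Q'$. Antisymmetry and the definition of $\widehat Q$ then yield
\[
\mathbf d(Q^*,\widehat Q)/192-A\le\Psi(\widehat Q,Q^*)\le A+1 .
\]
Thus $\mathbf d(P,\widehat Q)\lesssim A$.

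\emph{Choice of $Q^*$.} Take $h\in(\delta/2,\delta]$ and $M=\lceil m^{1/4}/h\rceil\lesssim\sqrt N\,m^{-1/4}$. We modify $\sqrt f$ in three steps.
\begin{itemize}
\item Averaging over the intervals $[jh,(j+1)h)$ causes a squared $L^2$-error of at most $(2h)^{-1}\int_{-h}^hH\lesssim1/m$.
\item Restricting to $[-Mh,Mh)$ causes a squared error of at most $K/m$, by the fourth moment bound.
\item Rounding to multiples of $N^{-2}$ causes a squared error of at most $2N^{-3}$. The values are at most $h^{-1/2}\le N$, so the integers involved are at most $N^3$.
\end{itemize}
Normalization at most doubles the $L^2$-error. We obtain an admissible density $g^*$ with $d^2(f,g^*)\lesssim1/m$.

Let $\theta_k$ be a point of $h\mathbb Z$ nearest to the efficient price at the left end of $I_k$. Let $O_k$ be the oscillation of that price on $I_k$. Each $I_k$ contains at most $m$ retained observations. By \eqref{local} and $|X_0|/h\lesssim M$,
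\[
\mathbf d(P,Q^*)+L(Q^*)\lesssim M\log N+\sum_k(1+O_k^2/h^2).
\]
The conditional expectation of $\exp(cO_k^2/h^2)$ given the past is bounded. So the last sum is $\lesssim\tau/\delta^2+N^{1/4}$ with probability at least $1-e^{-N^{1/4}}$.

\emph{Conclusion.} Every term of $\mathbf d(P,\widehat Q)$ is at least $\err(\hat g_r)$. With probability at least $1-e^{-cJ}$ there are at least $N\tau/(2K)$ terms. Therefore
\[
\err(\hat g_r)\lesssim\frac{\tau/\delta^2+\sqrt N\,m^{-1/4}\log N+N^{1/4}}{N\tau}\lesssim\frac1m+\frac{m^{-1/4}(\log N)^2}{Nr^2}.
\]
It remains to use \eqref{msize} and a union bound over the $\mathcal O(\log N)$ trial scales.
\end{proof}

We select the scale by the empirical version of \eqref{res}:
\[
\hat r=\min\{r\text{ a trial scale}:\ Nr^2H_{\hat g_r}(r)\ge1\},\qquad\hat g=\hat g_{\hat r}.
\]
Whether $\hat r=r$ is known at time $Jr^2$.

\begin{lem}\label{scale}
Outside a negligible event, $\hat r$ exists, $\hat r\asymp\delta$ and $\err(\hat g)\le C/m$.
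\end{lem}

\begin{proof}
We work on the event of Lemma \ref{pilot} and use \eqref{stable} and \eqref{local}. For $r\le c_0\delta$ with $c_0$ small,
\[
Nr^2H_{\hat g_r}(r)\le Nr^2\big(2H(r)+8\err(\hat g_r)\big)\le Cc_0^2+C(\log N)^{-1/2}<1 .
\]
For fixed $C_0\ge1$ and large $N$ there is a trial scale $r\in[C_0\delta,2C_0\delta]$, since $J\delta^2\to0$. It satisfies
\[
H_{\hat g_r}(r)\ge H(r)/2-4\err(\hat g_r)\ge(cC_0^a-C)/m,
\]
with $c,C$ independent of $C_0$. For large $C_0$ this is at least $1/m\ge1/(Nr^2)$. Hence $c_0\delta<\hat r\le2C_0\delta$. The bound on $\err(\hat g)$ now follows from Lemma \ref{pilot}.
\end{proof}

We can now define the estimator. Compute $\hat r_p$ and $\hat g_p$ for both assets. Let $\lambda$ be a power of two with $1\le\lambda\le\sqrt{\log N}$, and put
\[
\hat\Delta=\lambda\max(\hat r_1^2,\hat r_2^2),\qquad\hat\tau=J\hat\Delta .
\]
Form \eqref{hy} with block length $\hat\Delta$, window lengths $\hat r_p^2$ and $T^p=T_{\hat g_p,\hat r_p}$. Define
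\begin{equation}\label{final}
\widehat C_N^{\lambda}=\HY^{\rm mean}[0,\hat\tau]+\HY[\hat\tau,1],\qquad\text{clipped at }\pm\sqrt N .
\end{equation}
Set $\widehat C_N^\lambda=0$ if some $\hat r_p$ does not exist or if $\hat\tau>1$. The next proposition contains Theorem \ref{upper}, with $\widehat C_N=\widehat C_N^1$.

\begin{prop}\label{adaptive}
Under Assumptions \ref{eff}--\ref{grid} we have $\|\widehat C_N^\lambda-\IC\|_2\le C\sqrt\lambda\,\delta_*$. Outside a negligible event, the error before clipping equals
\begin{equation}\label{expansion}
\HY^0[\hat\tau,1]-\int_{\hat\tau}^1\Sigma_t^{12}\,dt+\mathcal R',\qquad\|\mathcal R'\|_2\lesssim\delta_* .
\end{equation}
\end{prop}

\begin{proof}
Consider a pair of trial scales with $r_p\asymp\delta_p$, and the corresponding deterministic $\Delta$ and $\tau=J\Delta$. The event
\[
E(r_1,r_2)=\big\{\hat r_p=r_p\text{ and }\err(\hat g_p)\le C/(N\delta_p^2)\text{ for }p=1,2\big\}
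\]
belongs to $\G_\tau$. By Lemma \ref{scale}, a bounded number of these events cover everything except a negligible event.

On $E(r_1,r_2)$ the estimators $T^p$ are $r_p$-accurate by Proposition \ref{pitman}, and they are $\G_\tau$-measurable. So Proposition \ref{reduction} applies on $[\tau,1]$. Its remainder is $\mathcal O(\delta_*)$ in $L^2$, where in case (b) we use $1/(N\delta_*^2)\lesssim\delta_*$. By \eqref{crude}, the error on $[0,\tau]$ is
\[
\lesssim\delta_*\sqrt{\lambda/\log N}+N^{-1/2}\lesssim\delta_* .
\]
This proves \eqref{expansion}. By \eqref{discr}, its leading part is $\mathcal O(\sqrt\lambda\,\delta_*)$ in $L^2$. Clipping does not increase the error. The negligible event contributes $\mathcal O(N\cdot N^{-2})=\mathcal O(\delta_*^2)$ to the mean squared error.
\end{proof}

\section{A matching lower bound for each noise law}\label{sec:6}

The following result needs no condition on the densities and no regularity of the observation times.

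\begin{prop}\label{bound}
Let the errors of asset 2 have an arbitrary density $f$, and put $\omega(h)=\sup_{|u|\le h}H_f(u)$. Let the observation times be independent of $X$, with at most $\bar n$ observations of asset 2 in expectation. Then, with a universal constant $C$,
\[
d(\P_\rho,\P_0)\le C|\rho|\,\Gamma\quad\text{for }|\rho|\le1/4,\qquad\Gamma=\sum_{j\ge0}\min\big(2^j,\bar n\,\omega(2^{-j/2})\big)^{1/2}.
\]
This remains true if the whole path of $X^1$ is observed.
\end{prop}

\begin{proof}
Reveal $X^1$. The observations of asset 1 then carry no further information. Use the L\'evy--Ciesielski expansion $X^p=\sum_{j\ge0}\sum_k\xi^p_{jk}e_{jk}$. Level $0$ consists of the function $t$, and level $j\ge1$ consists of $2^{j-1}$ tent functions. At each level the supports have disjoint interiors and $0\le e_{jk}\le2^{-j/2}$. The pairs $(\xi^1_{jk},\xi^2_{jk})$ are independent and Gaussian, with standard marginals and correlation $\rho$.

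Let $\P^{(j)}$ be the law of the data when the correlation is $\rho$ at the levels below $j$ and zero at all other levels. Then $\P^{(0)}=\P_0$. Under the obvious coupling, the values of $X^2$ at the observation times converge in probability as $j\to\infty$. Since $H_f$ is continuous at zero, $d(\P^{(j)},\P_\rho)\to0$. By the triangle inequality it suffices to prove
\begin{equation}\label{level}
d^2(\P^{(j+1)},\P^{(j)})\le C\rho^2\min\big(2^j,\bar n\,\omega(2^{-j/2})\big).
\end{equation}

Condition on the times, on $X^1$, and on the coefficients of $X^2$ outside level $j$. Their joint law is the same under both measures. The observations in the interiors of the supports of the $e_{jk}$ now form independent groups, of sizes $n_k$ say. The remaining observations are independent of these groups and have the same law under both measures.

Let $p_\xi$ be the density of group $k$ given $\xi^2_{jk}=\xi$. With $\xi$ standard normal, the two conditional densities of this group are $\E_\xi[p_\xi]$ and $\E_\xi[(1+w)p_\xi]$. Here $1+w$ is the likelihood ratio of $\mathcal N(\rho\xi^1_{jk},1-\rho^2)$ to $\mathcal N(0,1)$, evaluated at $\xi$. In particular $\E_\xi w=0$.

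By Mehler's formula, $w=\sum_{l\ge1}\rho^l\mathsf h_l(\xi^1_{jk})\mathsf h_l(\xi)$ with the normalized Hermite polynomials $\mathsf h_l$. Hypercontractivity gives $\|\mathsf h_l\|_4\le3^{l/2}$ (Janson, 1997, Chapter 5). Integrating over both variables, we get $\|w\|_4\le\sum_{l\ge1}(3|\rho|)^l\le12|\rho|$. Subadditivity of $\sqrt{H_f}$ gives
\[
d^2(p_\xi,p_{\xi'})\le\sum_iH_f\big((\xi-\xi')e_{jk}(t_i^2)\big)\le n_k(1+|\xi-\xi'|)^2\,\omega(2^{-j/2}).
\]
The squared Hellinger distance between the two densities of group $k$ is at most their $\chi^2$-divergence $\int(\E_\xi[wp_\xi])^2/\E_\xi[p_\xi]$. Take its expectation over $\xi^1_{jk}$. By the Cauchy--Schwarz inequality the result is at most $\|w\|_2^2\le C\rho^2$. By Lemma \ref{tools}(iii) it is also at most $C\rho^2n_k\,\omega(2^{-j/2})$. Summing over $k$ and averaging over the times proves \eqref{level}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
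By symmetry we may assume that $\delta_*=\delta_2=\delta$. The levels with $2^{-j/2}>\delta$ contribute at most $C/\delta$ to $\Gamma$. For $h\le\delta$, \eqref{growth} gives $N\omega(h)\le K(h/\delta)^a\delta^{-2}$. The remaining levels are therefore bounded by a geometric series with sum at most $C/\delta$. For $\rho_N=c\delta$ with $c$ small, we obtain $d(\P_{\rho_N},\P_0)\le1/2$. The total variation distance is then at most $1/2$, so the two error probabilities of any test add up to at least $1/2$. Apply this to the test $\hat\rho\ge\rho_N/2$.
\end{proof}

\section{Examples and Feasible Inference}\label{sec:7}

The table lists resolutions for densities with a finite fourth moment. All these densities satisfy \eqref{growth}.

\begin{center}
\begin{tabular}{|l|c|c|}\hline
noise density & order of $H(h)$ & order of $\delta$\\ \hline
finite Fisher information & $h^2$ & $N^{-1/4}$\\
bounded variation, with a jump & $h$ & $N^{-1/3}$\\
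Gamma with shape $0<\alpha<2$ & $h^\alpha$ & $N^{-1/(2+\alpha)}$\\
Gamma with shape $2$, or triangular & $h^2\log(1/h)$ & $(N\log N)^{-1/4}$\\
Gamma with shape $\alpha>2$ & $h^2$ & $N^{-1/4}$\\ \hline
\end{tabular}
\end{center}

The first row follows from \eqref{momentbound} and $H(h)\le Ih^2/4$, where $I$ is the Fisher information. In the second row, an interval of length $h$ next to the jump gives the lower bound. The other rows follow from $H(h)\asymp h^\alpha+h^2\int_h^1y^{\alpha-3}\,dy$, with $\alpha=2$ for the triangular law. Thus the exponent of Bibinger, Gr\"uber and Jirak (2026) is correct for $\alpha<2$. One-sidedness is not needed for a fast rate: centred uniform noise already gives $N^{-1/3}$. If one of the two assets has Gaussian noise, the covariance rate is $N^{-1/4}$ however favourable the other is.

\paragraph{Integrated variance.} Treat the retained observations of asset $p$ in odd and in even cells as two assets with the same efficient price, and use cells of length $2/N$. Theorem \ref{upper} then estimates $\langle X^p,X^p\rangle_1$ at rate $\delta_p$. In case (b) this requires $f_p$ itself to have bounded variation. The rate is again optimal. In the proof of Proposition \ref{bound}, let $1+w$ be the likelihood ratio of $\mathcal N(0,1+\rho)$ to $\mathcal N(0,1)$. It also satisfies $\|w\|_4\le C|\rho|$ for $|\rho|\le1/4$.

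\paragraph{Noise with an atom.} Suppose that the noise has a finite fourth moment and an atom of mass $\pi_0$ at $y_0$, as for a bid--ask bounce. In this paragraph constants may depend on the law. Add independent $\mathcal N(0,s^2)$ variables to the data, with $s=N^{-1/2}(\log N)^{10}$. The new noise satisfies $H(h)\asymp\min(h^2/s^2,1)$.

The upper bound is that of the Gaussian law. For the lower bound, choose $h_0>0$ with $\P(0<|\epsilon-y_0|\le2h_0)\le\pi_0/10$. Under the new law shifted by $h$, the function $\exp(-(y-y_0)^2/(2s^2))$ has mean $2^{-1/2}\E\exp(-(\epsilon+h-y_0)^2/(4s^2))$. For $s\le|h|\le h_0$ and large $N$, this is smaller than its value at $h=0$ by at least $\pi_0/20$. Hence $H(h)\ge c$ in this range. Larger $|h|$ are covered by \eqref{momentbound}, and smaller $|h|$ by subadditivity.

So \eqref{msize} and \eqref{local} hold with $\delta=N^{-1/2}(\log N)^5$, and in case (a) Proposition \ref{adaptive} applies with this value. If both noise laws have atoms, the noiseless rate $N^{-1/2}$ is reached up to a logarithmic factor. One need not know whether there is an atom. For a density as in Assumption \ref{noise}, the added variables change the law by $\mathcal O((s/\delta)^a/m)=o(1/m)$ in squared Hellinger distance, so \eqref{local} is preserved.

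\paragraph{Confidence intervals.} Letting $\lambda$ grow, however slowly, gives a pivotal statistic. Put $G_k^p=Z^p_{k+1}-Z_k^p$ and
\[
\hat s^2=\frac32\sum_k\big(G_k^1G_{k+1}^2+G_{k+1}^1G_k^2\big)^2,
\]
where $k$ runs over the indices in $\HY[\hat\tau,1]$.

\begin{prop}\label{clt}
Let Assumptions \ref{eff}--\ref{grid} hold for a fixed process $X$. Suppose that $V=3\int_0^1(\Sigma_t^{11}\Sigma_t^{22}+(\Sigma_t^{12})^2)\,dt>0$ almost surely, and let $\lambda=\lambda_N\to\infty$ in \eqref{final}. Then $\hat s^2/\hat\Delta\to V$ in probability, and
\[
\big(\widehat C_N^\lambda-\IC\big)\big/\hat s\ \longrightarrow\ \mathcal N(0,1)\quad\text{in law.}
\]
\end{prop}

\begin{proof}
Adjoin all observation times and errors, for all $N$, to $\F_0$. By independence, $W$ remains a Brownian motion. On the events $E(r_1,r_2)$ put $A_t=\hat\Delta^{-1/2}(X_t-X_{s_{k-1}})$ for $t\in(s_k,s_{k+1}]$ with $s_{k-1}\ge\hat\tau$. Put $A_t=0$ otherwise. This process is adapted and bounded in $L^4$, and $\hat\tau\to0$ on these events. By \eqref{expansion} and It\^o's formula,
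\[
\hat\Delta^{-1/2}\big(\widehat C_N^\lambda-\IC\big)=\int_0^1\big(A_t^1\,dX_t^2+A_t^2\,dX_t^1\big)+o_\P(1).
\]
Apply freezing and orthogonality, as in Proposition \ref{reduction}, to each of the boundedly many values of $\hat\Delta$. For each $t$ this gives, in probability,
\[
\int_0^tA_s\,ds\to0,\qquad\int_0^tA_sA_s^\top\,ds\to\frac32\int_0^t\Sigma_s\,ds .
\]
Both limits persist when a fixed bounded measurable process is inserted as a factor, since such a process can be approximated in $L^2(\P\otimes dt)$ by step processes. Hence the drift part of the integral vanishes. The martingale part has brackets with $W$ that tend to zero. Its quadratic variation converges at each time, with limit $V$ at time $1$.

Stochastic integrals against $W$ with these two properties converge stably to $\sqrt V$ times an independent standard normal variable (Jacod and Shiryaev, 2003, Theorem IX.7.3).

It remains to treat $\hat s$. Outside a negligible event, replacing $G$ by $D$ changes each bracket in $\hat s^2$ by $\mathcal O(\delta_*\sqrt\Delta)$ in $L^2$. It therefore changes $\hat s$ by $\mathcal O_\P(\delta_*)=o_\P(\hat\Delta^{1/2})$. After the replacement, each squared bracket has $L^2$-norm $\mathcal O(\Delta^2)$ and conditional mean $2\Delta^2(\Sigma^{11}\Sigma^{22}+(\Sigma^{12})^2)_{s_k}+\mathcal O(\Delta^{5/2})$. Thus $\hat s^2/\hat\Delta\to V$, and stable convergence gives the claim.
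\end{proof}

The resulting intervals have length $\mathcal O_\P(\sqrt{\lambda_N}\,\delta_*)$. They require knowledge of neither the noise law nor the rate.

\section{Conclusion}\label{sec:8}

Under our assumptions, the equation $N\delta^2H(\delta)=1$ determines how well integrated variances and covariances can be estimated. The rates $N^{-1/4}$ for Gaussian noise and $N^{-1/3}$ for exponential noise are two of its solutions. Theorem \ref{upper} attains the solution without information on the noise law, and Theorem \ref{lower} shows that such information would not improve the order of the error.

Some questions remain open. We have not determined optimal constants. Proposition \ref{bound} holds for every density, but we match it only under \eqref{growth}. When neither density has bounded variation, our upper bound covers Poisson-type and equidistant sampling, but not arbitrary deterministic times. Finally, the search over candidates in Section \ref{sec:5} is not a practical algorithm. Any pilot estimator with the guarantee of Lemma \ref{pilot} could take its place.

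\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Baraud, Y., L. Birg\'e, and M. Sart (2017). A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.} 207, 425--517.

Barron, A. R. and T. M. Cover (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1034--1054.

Bibinger, M. (2008). Efficient covariance estimation for asynchronous noisy high-frequency data. arXiv:0812.3536.

Bibinger, M., A. Gr\"uber, and M. Jirak (2026). Asset-specific limit order microstructure noise: Parameter estimation and empirical evidence. arXiv:2608.05838.

Bibinger, M., N. Hautsch, P. Malec, and M. Rei{\ss} (2014). Estimating the quadratic covariation matrix from noisy observations: Local method of moments and efficiency. \emph{Ann. Statist.} 42, 1312--1346.

Bibinger, M., M. Jirak, and M. Rei{\ss} (2016). Volatility estimation under one-sided errors with applications to limit order books. \emph{Ann. Appl. Probab.} 26, 2754--2790.

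Christensen, K., S. Kinnebrock, and M. Podolskij (2010). Pre-averaging estimators of the ex-post covariance matrix in noisy diffusion models with non-synchronous data. \emph{J. Econometrics} 159, 116--133.

Compton, S. and G. Valiant (2025). Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.

Gloter, A. and J. Jacod (2001). Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Stat.} 5, 225--242.

Gupta, S., J. C. H. Lee, E. Price, and P. Valiant (2022). Finite-sample maximum likelihood estimation of location. arXiv:2206.02348.

Hayashi, T. and N. Yoshida (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11, 359--379.

Holtz, S. (2018). Asymptotic efficiency for covariance estimation under noise and asynchronicity. arXiv:1809.02360.

Ibragimov, I. A. and R. Z. Has'minskii (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

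Jacod, J. and A. N. Shiryaev (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 38--53.

Mykland, P. A. and L. Zhang (2016). Between data cleaning and inference: Pre-averaging and robust estimators of the efficient price. \emph{J. Econometrics} 194, 242--262.

Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. \emph{Ann. Statist.} 3, 267--284.

Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. \emph{J. Bus. Econom. Statist.} 14, 45--52.

\endgroup
\end{document}
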